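\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{que}[thm]{Question}

\title{Acyclic coloring of graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1996, Alon, Mohar and Sanders proved that the largest acyclic chromatic number of a graph of genus $g$ is $g^{4/7+o(1)}$. For graphs with no $K_t$ minor their result gives a lower bound of $t^{8/7-o(1)}$, while the best upper bound has been $O(t^2)$. We show that every graph with no $K_t$ minor has an acyclic coloring with $O(t^{8/7}(\log t)^{25/7})$ colors. This determines the exponent, and is optimal up to a power of $\log t$.
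\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. A proper coloring of a graph $G$ is \emph{acyclic} if every cycle of $G$ receives at least three colors. The least number of colors in such a coloring is the \emph{acyclic chromatic number} $\chi_a(G)$. A \emph{minor} of $G$ is a graph that can be formed from $G$ by deleting vertices and edges and contracting edges.

Gr\"unbaum~\cite{Gru73} introduced acyclic colorings in 1973 and conjectured that five colors suffice for planar graphs. This was confirmed by Borodin~\cite{Bor79}. Albertson and Berman~\cite{AB78} gave a bound for other surfaces which is linear in the genus, and the correct exponent was found by Alon, Mohar and Sanders.

\begin{thm}[\cite{AMS96}]\label{t:AMS}
Every graph of Euler genus $g\geq 2$ has acyclic chromatic number $O(g^{4/7})$, and some have acyclic chromatic number $\Omega(g^{4/7}/(\log g)^{1/7})$.
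\end{thm}

For ordinary coloring, the step from surfaces to excluded minors leads to Hadwiger's conjecture. There the order of magnitude is now known: Norin and Steiner~\cite{NS26} recently proved that $O(t)$ colors suffice for graphs with no $K_t$ minor. The acyclic counterpart has remained open.

\begin{que}\label{q:main}
How fast does the maximum acyclic chromatic number of a graph with no $K_t$ minor grow with $t$?
\end{que}

Since $K_t$ has genus $\Theta(t^2)$, Theorem~\ref{t:AMS} supplies a lower bound of $t^{8/7-o(1)}$. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO03} proved an upper bound of $O(t^2\log t)$. They did so by bounding the larger star chromatic number, which can be quadratic in $t$ even for graphs of treewidth $t-2$~\cite{ACKKR04}. The logarithm was removed by van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz, through their bound on the strong $2$-coloring number.

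\begin{thm}[\cite{HOQRS17}]\label{t:quadratic}
Every graph with no $K_t$ minor has acyclic chromatic number $O(t^2)$.
\end{thm}

To our knowledge, no subquadratic bound was previously available. Our main result answers Question~\ref{q:main} up to a polylogarithmic factor: the answer is $t^{8/7+o(1)}$.

\begin{thm}\label{t:main}
Every graph with no $K_t$ minor has acyclic chromatic number
$$O\big(t^{8/7}(\log t)^{25/7}\big),$$
and there are graphs with no $K_t$ minor and acyclic chromatic number $\Omega\big(t^{8/7}(\log t)^{3/7}\big)$.
\end{thm}

The upper bound is a special case of a statement about all minor-closed classes. The \emph{density} of a non-null graph is its number of edges divided by its number of vertices.

\begin{thm}\label{t:general}
Let $D\geq 2$. If every minor of a graph $G$ has density at most $D$, then $\chi_a(G)=O(D^{8/7}(\log D)^3)$.
\end{thm}

Our approach is modeled on the density increment argument of Norin, Postle and Song~\cite{NPS23}. Section~\ref{s:outline} explains the connection and reduces Theorem~\ref{t:general} to two technical statements:
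\begin{itemize}
\item Theorem~\ref{t:increment}, which produces a dense minor from any large, evenly spread family of three-vertex paths, and
\item Theorem~\ref{t:color}, which extends a coloring argument of Alon, McDiarmid and Reed~\cite{AMR91} from graphs of bounded degree to graphs with a certain layered structure.
\end{itemize}
These are proved in Sections~\ref{s:minor} and~\ref{s:color}, respectively. Section~\ref{s:lower} establishes the lower bound in Theorem~\ref{t:main}, and Section~\ref{s:remarks} collects some remarks and questions.

\subsubsection*{Notation}

We write $\v(G)$ and $\e(G)$ for the numbers of vertices and edges of $G$, and $G[X]$ for the subgraph induced by $X\subseteq V(G)$. Logarithms without a subscript are natural.

A \emph{cherry} is a path $uvw$ on three vertices, not necessarily induced. Its \emph{center} is $v$ and its \emph{ends} are $u$ and $w$. Throughout Sections~\ref{s:outline}--\ref{s:minor}, $s$ is an even integer larger than a suitable absolute constant, and
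$$J:=\lceil 12\log_2 s\rceil+2 .$$

\section{Outline of the proof}\label{s:outline}

\subsubsection*{Graphs with few edges.}

The exponent $8/7$ comes from the following result.

\begin{thm}[\cite{AMR91}]\label{t:AMR}
Every graph of maximum degree $\Delta$ has acyclic chromatic number $O(\Delta^{4/3})$.
\end{thm}

Suppose that $G$ has $s^{14}$ edges. At most $2s^8$ vertices have degree above $s^6$, and we can give each of them a color of its own. By Theorem~\ref{t:AMR}, a further $O(s^8)$ colors suffice for the rest. This is a simplified form of the argument in~\cite{AMS96}. Every minor of such a graph has density at most $s^7$, and our task is to obtain nearly the same bound from this weaker property alone.

The proof of Theorem~\ref{t:AMR} with $\Delta=s^6$ insists on different colors for any two vertices with $s^4$ common neighbors. It then applies the local lemma, using that each vertex lies in $O(s^{12})$ cherries. This suggests the following definition. An \emph{$s$-packing on $S\subseteq V(G)$} is a set $\mc{P}$ of cherries of $G$, with all ends in $S$, such that
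\begin{description}
\item[(P1)] each vertex is the center of at most $s^{12}$ members of $\mc{P}$,
\item[(P2)] each vertex is an end of at most $s^{12}$ members of $\mc{P}$, and
\item[(P3)] any two vertices are the ends of at most $s^4$ members of $\mc{P}$.
\end{description}

\subsubsection*{Density increment.}

Norin, Postle and Song~\cite{NPS23} showed that a graph of density $d$ with no minor of density $D$ contains a subgraph of density roughly $d$ on roughly $D^2/d$ vertices. See~\cite{DP25,WY26} for sharper versions. Their idea is that, in the absence of such a subgraph, one can contract many small trees while creating few parallel edges, and so raise the density.

For $d=s^6$ and $D=s^7$ the small subgraph has about $s^8$ vertices, which is exactly the number of colors we can afford. However, finding small dense subgraphs is not enough for us, because two-colored cycles can pass through many of them. We need to know that few cherries escape from them. The next theorem says this. Note that if a vertex is an end of about $s^{12}$ cherries in an $s$-packing, then their other ends are spread over at least about $s^8$ vertices.

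\begin{restatable}{thm}{Increment}\label{t:increment}
There is an absolute constant $c\in(0,1)$ with the following property. If a graph $G$ has an $s$-packing of size at least $s^{12}|S|/32$ on a non-empty set $S$, then $G$ has a minor of density at least $cs^7$.
\end{restatable}

The proof uses some of the cherries to build a minor of density $\Omega(s^6)$. It uses the others to form trees with about $s$ leaves, whose contraction creates few parallel edges.

\subsubsection*{Layers.}

By Theorem~\ref{t:increment}, if $G$ has no dense minor then only a small proportion of the vertices can attain the bound in (P1) or (P2) in any $s$-packing. We move these vertices to a higher layer and repeat. The number of layers depends on $\v(G)$, so we must also limit the interaction between distant layers.

Let $(L_0,L_1,\ldots)$ be a partition of $V(G)$, with empty parts allowed. The \emph{level} $\lambda(x)$ of a vertex $x$ is the index $j$ with $x\in L_j$. A vertex $y$ is \emph{remote from $x$} if $\lambda(y)>\lambda(x)+2J$, and $y$ is adjacent either to $x$ or to a neighbor of $x$ of level at most $\lambda(x)+J$. An \emph{$s$-layering} of $G$ consists of such a partition together with, for each $j$, a graph $H_j$ with vertex set $L_j$ and a set of cherries $\mc{C}_j$, such that
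\begin{description}
\item[(L1)] $H_j$ contains $G[L_j]$ and has maximum degree at most $2s^8$,
\item[(L2)] $\mc{C}_j$ is an $s$-packing on $L_j$, and all its centers have level between $j-J$ and $j$,
\item[(L3)] if a cherry has both ends in $L_j$ and its center has level at most $j$, then it belongs to $\mc{C}_j$ or its ends are adjacent in $H_j$, and
\item[(L4)] for each vertex $x$, fewer than $s^8$ vertices are remote from $x$.
\end{description}

\begin{thm}\label{t:layer}
Let $c$ be as in Theorem~\ref{t:increment}. If every minor of $G$ has density less than $cs^7$, then $G$ has an $s$-layering.
\end{thm}

\begin{proof}
Let $n=\v(G)$. In this proof a \emph{star} is a set consisting of a vertex and at most $s^8$ of its neighbors. A star $X$ is \emph{wide for $S$} if at least $s^8$ vertices of $S\setminus X$ have a neighbor in $X$.

We maintain sets $V(G)=V_0\supseteq V_1\supseteq\cdots$ and, for each $j\geq0$, an $s$-packing $\mc{P}_j$ on $V_j$ and a family $\mc{S}_j$ of pairwise disjoint stars that are wide for $V_j$. Initially all of these except $V_0$ are empty. A \emph{round} has three steps.
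\begin{enumerate}
\item Extend each $\mc{P}_j$ and each $\mc{S}_j$ until it is maximal.
\item Let $U_j$ consist of the vertices that are the center of $s^{12}$ members of $\mc{P}_j$, the vertices that are an end of $s^{12}$ members of $\mc{P}_j$, and the vertices of $V_j$ with at least $s^8$ neighbors in $V_j$. Let $W_j$ consist of the centers of members of $\mc{P}_j$ and the vertices of members of $\mc{S}_j$.
\item For every $j\geq 1$, replace $V_j$ by $\bigcup_{i\geq j}(U_{i-1}\cup W_{i+J})$.
\end{enumerate}
By induction, none of the sets $\mc{P}_j,\mc{S}_j,U_j,W_j,V_j$ ever loses an element. Hence after each round $\mc{P}_j$ is still an $s$-packing on $V_j$, and the stars in $\mc{S}_j$ are still wide for $V_j$.

\begin{claim}\label{c:size}
After every round, $|V_j|\leq 2^{-j}n$ for all $j$.
\end{claim}

\begin{proof}
The inequalities hold initially. Assume that they hold at the start of a round, and consider the situation after its second step.

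Theorem~\ref{t:increment} gives $|\mc{P}_j|\leq s^{12}|V_j|/32$. Also $\e(G[V_j])\leq s^7|V_j|$. Therefore
$$|U_j|\leq \left(\frac1{32}+\frac1{16}+\frac2s\right)|V_j|\leq \frac{|V_j|}{8}.$$

At most $|V_j|$ stars of $\mc{S}_j$ meet $V_j$. If $r$ stars of $\mc{S}_j$ avoid $V_j$, then contracting them yields a minor with $r+|V_j|$ vertices and at least $rs^8$ edges, and so $r\leq|V_j|$. It follows that
$$|W_j|\leq \left(\frac{s^{12}}{32}+2(s^8+1)\right)|V_j|\leq s^{12}|V_j|\leq 2^{J-2}|V_j|.$$
Thus for $j\geq1$ the new set $V_j$ has size at most $\sum_{i\geq j}\left(\frac14+\frac14\right)2^{-i}n=2^{-j}n$.
\end{proof}

By Claim~\ref{c:size}, the sets $V_j$ with $j>\log_2 n$ stay empty, so some round leaves every $V_j$ unchanged. We stop after this round. Now $\mc{P}_j$ and $\mc{S}_j$ are maximal, and
$$U_j\subseteq V_{j+1},\qquad W_j\subseteq V_{j-J},$$
where $V_i:=V(G)$ for $i<0$.

Put $L_j=V_j\setminus V_{j+1}$. Let $\mc{C}_j$ consist of the members of $\mc{P}_j$ with both ends in $L_j$ and center outside $V_{j+1}$. Join two vertices of $L_j$ in $H_j$ if they are adjacent in $G$ or are the ends of $s^4$ members of $\mc{P}_j$.

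A vertex of $L_j$ is not in $U_j$, so it has fewer than $s^8$ neighbors in $G[L_j]$. By (P2) it has at most $s^{12}/s^4$ further neighbors in $H_j$. This gives (L1). Property (L2) holds because $W_j\subseteq V_{j-J}$.

Consider a cherry as in (L3) that is not in $\mc{C}_j$, and hence not in $\mc{P}_j$. None of its vertices lies in $U_j$, so adding it to $\mc{P}_j$ would preserve (P1) and (P2). By maximality it would violate (P3), and so its ends are adjacent in $H_j$. This gives (L3).

Finally, suppose that at least $s^8$ vertices are remote from $x$, and let $j=\lambda(x)+2J+1$. Then $x$ and some of its neighbors of level at most $\lambda(x)+J$ form a star that is wide for $V_j$. This star avoids $V_{j-J}$, and hence avoids $W_j$. This contradicts the maximality of $\mc{S}_j$, and (L4) follows.
\end{proof}

\subsubsection*{Coloring the layers.}

The last step makes no reference to minors.

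\begin{restatable}{thm}{Coloring}\label{t:color}
If a graph $G$ has an $s$-layering, then $\chi_a(G)=O(s^8(\log s)^3)$.
\end{restatable}

To pass from density to complete minors we use the theorem of Kostochka and Thomason.

\begin{thm}[\cite{Kos84,Tho84}]\label{t:KT}
Every non-null graph with no $K_t$ minor has density $O(t\sqrt{\log t})$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:general} and the upper bound in Theorem~\ref{t:main}]
Given $D\geq2$, choose the smallest admissible $s$ with $cs^7>D$, so that $s=O(D^{1/7})$. If every minor of $G$ has density at most $D$, then $G$ has an $s$-layering by Theorem~\ref{t:layer}. Theorem~\ref{t:color} now gives $\chi_a(G)=O(D^{8/7}(\log D)^3)$.

If $G$ has no $K_t$ minor, then by Theorem~\ref{t:KT} we may take $D=O(t\sqrt{\log t})$. The bound becomes $O(t^{8/7}(\log t)^{4/7+3})$.
\end{proof}

\section{Coloring a layered graph}\label{s:color}

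This section contains the proof of Theorem~\ref{t:color}. Following~\cite{AMR91}, we rule out two-colored cycles by ruling out certain two-colored $4$-cycles and $5$-vertex paths. As the degrees in $G$ are unbounded, we treat one layer at a time.

We need two standard probabilistic tools. The first is the Lov\'asz Local Lemma.

\begin{lem}[\cite{EL75}]\label{l:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d\geq 1$ of the others. If $4pd\leq1$, then with positive probability none of them occurs.
\end{lem}

The second is a form of the Chernoff bound.

\begin{lem}\label{l:tail}
Let $X_1,\ldots,X_m$ be random variables with values in $[0,1]$. Suppose that $\E[X_i\mid X_1,\ldots,X_{i-1}]\leq p_i$ for constants $p_i$ with $\sum_i p_i\leq\mu$. Then $\Pr[\sum_iX_i\geq a]\leq e^{-a/2}$ for all $a\geq4\mu$.
\end{lem}

\begin{proof}
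Since $e^x\leq 1+(e-1)x$ on $[0,1]$, we have $\E[e^{\sum_i X_i}]\leq e^{(e-1)\mu}\leq e^{a/2}$. Apply Markov's inequality.
\end{proof}

Here again is the statement to be proved.

\Coloring*

\begin{proof}
Let $K=\lceil120\log s\rceil$ and $\mu=8(J+1)K$. We first give each vertex $x$ a \emph{label} $h(x)\in\{1,\ldots,2s^8\}$. Call a cherry \emph{flat} if its ends have the same label. Distinct vertices $x,y$ of equal level are \emph{rivals} if some $\mc{C}_j$ contains flat cherries $uxw$ and $uyw'$ with a common end $u$, where $w\neq y$ and $w'\neq x$. We allow $w=w'$.

\begin{claim}\label{c:labels}
The labels can be chosen so that $h(x)\neq h(y)$ whenever $y$ is remote from $x$, and the following hold for every $j$.
\begin{enumerate}
\item[(a)] Each $x\in L_j$ is an end of at most $Ks^4$ flat members of $\mc{C}_j$.
\item[(b)] For each $x\in V(G)$, at most $8s^4$ vertices are ends of flat members of $\mc{C}_j$ with center $x$.
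\item[(c)] Each $x\in L_j$ has at most $K$ neighbors in $H_j$ with label $h(x)$.
\item[(d)] Each $x\in L_j$ has at most $128\mu$ rivals with label $h(x)$.
\end{enumerate}
\end{claim}

\begin{proof}
We label the layers from the top down. Conditions (a)--(d) for $j$ involve only labels at levels $j$ and above. Assume that the layers above $L_j$ have been labeled as required.

Independently for each $x\in L_j$, choose $h(x)$ uniformly among the labels not used on vertices remote from $x$. By (L4), each particular label is chosen with probability at most $s^{-8}$. Let $A_x$, $B_x$ and $C_x$ be the events that (a), (b) and (c), respectively, fail at $x$. For $x\in L_j$, let $D_x$ be the event that (d) fails at $x$ although $x$ has at most $\mu s^8$ rivals in total.

It suffices to avoid all these events. Indeed, by (L2) a vertex $x\in L_j$ can be a center only in $\mc{C}_j,\ldots,\mc{C}_{j+J}$. If (a) and (b) hold for these indices, then $x$ has at most $(J+1)\cdot 8s^4\cdot Ks^4=\mu s^8$ rivals.

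To bound $\Pr[A_x]$, condition on $h(x)$. For $w\in L_j\setminus\{x\}$, let $X_w$ be $s^{-4}$ times the number of flat members of $\mc{C}_j$ with ends $x$ and $w$. These variables are independent. They lie in $[0,1]$ by (P3), and their expectations sum to at most $1$ by (P2). Lemma~\ref{l:tail} gives $\Pr[A_x]\leq e^{-K/2}$. In the same way, (L1) gives $\Pr[C_x]\leq e^{-K/2}$.

To bound $\Pr[B_x]$, call $u$ and $w$ \emph{partners} if $uxw\in\mc{C}_j$. Reveal the labels of $L_j$ in some fixed order, and let $X_u$ indicate that $u$ has the same label as one of its earlier partners. Given the earlier labels, this has probability at most $s^{-8}$ times the number of earlier partners of $u$. By (P1), these bounds sum to at most $s^4$. Hence $\Pr[\sum_uX_u\geq 4s^4]\leq e^{-2s^4}$, and the same is true for the reverse order. Every vertex counted in (b) is counted for one of the two orders, so $\Pr[B_x]\leq 2e^{-2s^4}$.

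To bound $\Pr[D_x]$ we must take into account that the set of rivals of $x$ is itself random. Independently of the labels, choose a uniformly random subset $R$ of $L_j\setminus\{x\}$. Let $Y$ be the set of $y\in R$ that are rivals of $x$ by means of cherries $uxw$ and $uyw'$ with $u,w,w'\notin R$. Let $D_x'$ be the event that $|Y|\leq\mu s^8$ and at least $4\mu$ vertices of $Y$ have label $h(x)$. Both $Y$ and $h(x)$ are determined by $R$ and the labels outside $R$. Conditioning on these and applying Lemma~\ref{l:tail}, we get $\Pr[D_x']\leq e^{-2\mu}$.

Now fix a labeling for which $D_x$ holds, and let $k>128\mu$ be the number of rivals of $x$ with label $h(x)$. In the definition of rivals we have $y\notin\{u,w,w'\}$, so each of these $k$ vertices lies in $Y$ with probability at least $1/16$ over the choice of $R$. Hence, with probability at least $1/32$, at least $k/32$ of them lie in $Y$, and then $D'_x$ holds. Therefore $\Pr[D_x]\leq32\Pr[D_x']\leq 32e^{-2\mu}$.

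Thus each of our events has probability at most $s^{-60}$. Form an auxiliary graph on $V(G)$ by joining two vertices if they are adjacent in some $H_i$ or lie in a common member of some $\mc{C}_i$. By (L1) and (L2), its maximum degree is at most $2s^8+2(J+2)s^{12}\leq s^{13}$. Each event indexed by $x$ depends only on the labels of vertices within distance two of $x$ in this graph. So each event is mutually independent of all but at most $8s^{52}$ others, and Lemma~\ref{l:LLL} completes the proof of the claim.
\end{proof}

Consider the graph on $V(G)$ in which two vertices are adjacent if they have the same level $j$ and the same label, and they are rivals or are adjacent in $H_j$. By (c) and (d), it has a proper coloring $g$ with $K+128\mu+1=O((\log s)^2)$ colors. We color each vertex $x$ of $G$ by
$$\big(\lambda(x)\bmod (2J+1),\ h(x),\ g(x)\big).$$
This uses $O(s^8(\log s)^3)$ colors. If $x$ and $y$ are distinct vertices of the same color with $\lambda(x)\leq\lambda(y)$, then one of the following holds:
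\begin{description}
\item[(i)] $\lambda(x)=\lambda(y)$, and $x,y$ are neither rivals nor adjacent in $H_{\lambda(x)}$, or
\item[(ii)] $\lambda(y)>\lambda(x)+2J$, and $y$ is not remote from $x$.
\end{description}
In both cases $x$ and $y$ are non-adjacent in $G$, so the coloring is proper.

Suppose that some cycle $Z$ receives only two colors, which then alternate along $Z$. Let $x$ be a vertex of $Z$ of minimum level $i$. Let $u$ and $w$ be its neighbors on $Z$, with $\lambda(u)\leq\lambda(w)$. They have the same color. If $\lambda(w)>\lambda(u)+2J$, then $w$ is remote from $u$ by way of $x$. So (ii) is impossible for $u$ and $w$, and (i) holds. Let $j$ be their common level. Then $uxw\in\mc{C}_j$ by (L3), and $j\leq i+J$ by (L2).

Let $y$ be the neighbor of $u$ on $Z$ other than $x$. It has the same color as $x$. If $\lambda(y)>i+2J$, then $y$ is remote from $x$ by way of $u$. So (i) holds for $x$ and $y$ as well, and in particular $\lambda(y)=i$. We may therefore apply the previous paragraph to $y$ in place of $x$. It shows that $uyw'\in\mc{C}_j$, where $w'$ is the neighbor of $y$ on $Z$ other than $u$.

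Both $uxw$ and $uyw'$ are flat. Moreover $w\neq y$ and $w'\neq x$, since their colors differ. Thus $x$ and $y$ are rivals, contrary to (i).
\end{proof}

\section{Finding a dense minor}\label{s:minor}

We now turn to Theorem~\ref{t:increment}. Subsection~\ref{ss:split} divides the packing into two parts with disjoint sets of centers. Subsection~\ref{ss:first} uses one part to build a minor of density $\Omega(s^6)$, and Subsection~\ref{ss:second} uses the other to gain a further factor of order $s$.

Throughout the section, $\mc{P}$ is an $s$-packing in $G$ on a set $S$ of size $n\geq1$, with $|\mc{P}|\geq s^{12}n/32$. We may assume that every subgraph of $G$ has density less than $s^7$, as otherwise there is nothing to prove. Let $\delta=2^{-12}$.

\subsection{Splitting the packing}\label{ss:split}

\begin{lem}\label{l:split}
There are pairwise disjoint sets $A,B_1,B_2\subseteq V(G)$ with $A\subseteq S$, a set $A'\subseteq A$, and sets $\mc{Q}_1,\mc{Q}_2\subseteq\mc{P}$ such that
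\begin{description}
\item[(i)] the members of $\mc{Q}_1$ have their centers in $B_1$ and their ends in $A'$, and $|\mc{Q}_1|\geq\delta s^{12}n$,
\item[(ii)] the members of $\mc{Q}_2$ have their centers in $B_2$ and their ends in $A$, and each vertex of $A'$ is an end of at least $\delta s^{12}$ of them, and
\item[(iii)] for any vertices $u$ and $v$, at most $s^8$ members of $\mc{Q}_2$ have center $v$ and an end $u$.
\end{description}
\end{lem}

\begin{proof}
Let $X$ be the set of vertices with at least $s^8$ neighbors in $S$. Then $s^8|X|/2\leq\e(G[X\cup S])\leq s^7(|X|+n)$, and so $|X|\leq4n/s$. Discard the cherries with center in $X$. By (P1), at least $s^{12}n/64$ cherries remain, and they satisfy the bound in (iii).

A uniformly random partition of $V(G)$ into two parts shows that there are disjoint sets $A\subseteq S$ and $B$ such that at least $s^{12}n/512=8\delta s^{12}n$ of the remaining cherries have their center in $B$ and both ends in $A$. Keep only these. As long as some vertex is an end of at least one but fewer than $4\delta s^{12}$ cherries, discard those cherries. We are left with a set $\mc{Q}$ of at least $4\delta s^{12}n$ cherries, in which every vertex that occurs as an end does so at least $4\delta s^{12}$ times.

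Partition $B$ uniformly at random into $B_1$ and $B_2$. Let $\mc{Q}_2$ consist of the members of $\mc{Q}$ with center in $B_2$, and let $A'$ be the set of vertices that are ends of at least $\delta s^{12}$ members of $\mc{Q}_2$. Let $\mc{Q}_1$ consist of the members of $\mc{Q}$ with center in $B_1$ and both ends in $A'$.

Suppose that $u$ occurs as an end in $\mc{Q}$. The number of members of $\mc{Q}_2$ with end $u$ has mean at least $2\delta s^{12}$. By (P2) and the bound in (iii), it has variance at most $s^8\cdot s^{12}/4$. Chebyshev's inequality gives $\Pr[u\notin A']\leq 1/(4\delta^2s^4)\leq1/8$. So each member of $\mc{Q}$ lies in $\mc{Q}_1$ with probability at least $1/4$, and some outcome satisfies (i).
\end{proof}

Fix sets as in Lemma~\ref{l:split} for the rest of the section.

\subsection{A first minor}\label{ss:first}

\begin{lem}\label{l:first}
There are a graph $\Gamma$ with vertex set $A'$, and pairwise disjoint sets $T_u\subseteq B_1$ for $u\in A'$, such that
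\begin{description}
\item[(i)] every vertex of $T_u$ is adjacent in $G$ to $u$,
\item[(ii)] for each $uw\in E(\Gamma)$, some edge of $G$ joins $T_u\cup\{u\}$ to $T_w\cup\{w\}$, and
\item[(iii)] $\Gamma$ has maximum degree at most $s^6$, and $\e(\Gamma)\geq\delta s^6n/18$.
\end{description}
\end{lem}

\begin{proof}
Let $k=s^6$, which is even. For $v\in B_1$, let $m_v\leq k^2$ be the number of members of $\mc{Q}_1$ with center $v$. We start with $\Gamma$ edgeless and every $T_u$ empty. Call a vertex of $A'$ \emph{full} if its degree in $\Gamma$ is at least $k/2$, and call a vertex of $B_1$ \emph{used} if it lies in some $T_u$.

A \emph{move} consists of an unused vertex $v\in B_1$, a vertex $u\in A'$ and a non-empty set $W\subseteq A'\setminus\{u\}$ with the following properties: the vertices of $W\cup\{u\}$ are adjacent to $v$ in $G$ and are not full, $u$ has no neighbor in $W$ in the graph $\Gamma$, and
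$$\frac{m_v}{4k}\leq|W|\leq \frac k2.$$
To perform the move, we add $v$ to $T_u$ and add to $\Gamma$ all edges from $u$ to $W$. This preserves (i), (ii) and the degree bound. Perform moves until none is available, and suppose for a contradiction that $\e(\Gamma)<\delta kn/18$.

Call a member of $\mc{Q}_1$ \emph{spoiled} if its center is used, or one of its ends is full, or its ends are adjacent in $\Gamma$. The first happens for at most $4k\e(\Gamma)$ cherries, by the lower bound on $|W|$. There are at most $4\e(\Gamma)/k$ full vertices, so by (P2) the second happens for at most $4k\e(\Gamma)$ cherries. By (P3), the third happens for at most $s^4\e(\Gamma)$ cherries. In total, at most $9k\e(\Gamma)<|\mc{Q}_1|/2$ cherries are spoiled.

Hence some $v\in B_1$ is the center of more than $m_v/2$ unspoiled members of $\mc{Q}_1$. In particular $v$ is unused and $m_v>0$. Let $U$ be the set of ends of these cherries. No vertex of $U$ is full.

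If $|U|\geq k$, take any $u\in U$. At least $k/2$ other vertices of $U$ are not adjacent to $u$ in $\Gamma$, so there is a move with $|W|=k/2$. If $|U|<k$, then some $u\in U$ is an end of more than $m_v/k$ of the unspoiled cherries with center $v$. Their other ends are distinct and are not adjacent to $u$ in $\Gamma$, so there is a move with $|W|=\lceil m_v/(4k)\rceil$. In both cases we have a contradiction.
\end{proof}

\subsection{Increasing the density}\label{ss:second}

It remains to join the vertices of $\Gamma$ into trees of size about $s$ so that two trees are rarely linked by more than one edge of $\Gamma$. This is the counterpart of the forests contracted in~\cite{NPS23}. We choose the trees at random, in the spirit of work of K\"uhn and Osthus~\cite{KO03} and Krivelevich and Sudakov~\cite{KS09} on graphs without short cycles. Recall the statement.

\Increment*

\begin{proof}
Each cherry $uvw\in\mc{Q}_2$ gives two \emph{arcs}, $(u,v,w)$ and $(w,v,u)$. The arc $(u,v,w)$ has \emph{tail} $u$, center $v$ and \emph{head} $w$. We will use the following consequences of (P1)--(P3) and Lemma~\ref{l:split}(iii). There are at most $s^{12}$ arcs with a given tail, at most $s^{12}$ with a given head, and at most $2s^{12}$ with a given center. There are at most $s^4$ arcs with a given tail and head, and at most $s^8$ with a given center and tail, or a given center and head.

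Let $\eta=1/20$ and $p=\eta s^{-11}$. Make each vertex of $A$ a \emph{root} with probability $1/s$, and \emph{mark} each arc with probability $p$, all independently. An arc is \emph{active} if it is marked and its tail is a root. An active arc is \emph{clean} if its head is not a root, and no other active arc has the same head or the same center.

Let $\Gamma$ and the sets $T_w$ be as in Lemma~\ref{l:first}, and put $T_w=\emptyset$ for $w\in A\setminus A'$. For each root $u$, let $X_u$ be the union of $\{u\}$ and the sets $\{v,w\}\cup T_w$ over all clean arcs $(u,v,w)$. The sets $X_u$ are pairwise disjoint and induce connected subgraphs of $G$. Let $M$ be the minor of $G$ obtained by contracting each $X_u$ into $u$ and deleting all other vertices. Then $\E[\v(M)]\leq n/s$.

A \emph{candidate} is an unordered pair of arcs $\pi=(u,v,w)$ and $\pi'=(u',v',w')$ on six distinct vertices, with $ww'\in E(\Gamma)$. By Lemma~\ref{l:split}(ii), each edge of $\Gamma$ gives at least
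\begin{equation}\label{e:candidates}
(\delta s^{12}-s^4)(\delta s^{12}-2s^4-s^8)\geq \delta^2s^{24}/2
\end{equation}
candidates. The candidate \emph{succeeds} if $\pi$ and $\pi'$ are both active and none of the following occurs:
\begin{enumerate}
\item[(a)] $w$ or $w'$ is a root;
\item[(b)] some active arc other than $\pi$ and $\pi'$ has its head in $\{w,w'\}$ or its center in $\{v,v'\}$;
\item[(c)] there are active arcs $\rho$ and $\rho'$, with tails $u$ and $u'$ respectively, such that $(\rho,\rho')\neq(\pi,\pi')$ and the heads of $\rho$ and $\rho'$ are adjacent in $\Gamma$.
\end{enumerate}
If the candidate succeeds, then $\pi$ and $\pi'$ are clean, and $uu'\in E(M)$ by Lemma~\ref{l:first}(ii). Since (c) does not occur, no other successful candidate has tails $u$ and $u'$. Thus $\e(M)$ is at least the number of successful candidates.

Fix a candidate. Its arcs are both active with probability $(p/s)^2=\eta^2s^{-24}$, and we condition on this event. Any other arc is now active with probability $p$ if its tail is $u$ or $u'$, and with probability $p/s$ otherwise.

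The probability of (a) is at most $2/s$. At most $6s^{12}$ arcs are relevant to (b), and at most $4s^4+4s^8$ of them have tail $u$ or $u'$. So the probability of (b) is at most
$$6s^{12}\cdot\frac ps+8s^8p= 6\eta+\frac{8\eta}{s^3}.$$
In (c), once one of $\rho,\rho'$ is specified, there are at most $s^6$ choices for the head of the other, and hence at most $s^{10}$ choices for the other arc. Treating the cases $\rho=\pi$ and $\rho'=\pi'$ separately from the rest, we find that the probability of (c) is at most
$$2s^{10}p+s^{12}\cdot s^{10}p^2=\frac{2\eta}{s}+\eta^2.$$
These three bounds sum to less than $1/2$. So each candidate succeeds with probability at least $\eta^2s^{-24}/2$. By Lemma~\ref{l:first}(iii) and~\eqref{e:candidates},
$$\E[\e(M)]\geq\frac{\delta s^6n}{18}\cdot\frac{\delta^2s^{24}}{2}\cdot\frac{\eta^2s^{-24}}{2}=\frac{\delta^3\eta^2}{72}\,s^6n.$$
Let $c=\delta^3\eta^2/144$. Then $\E[\e(M)-cs^7\v(M)]>0$, so for some outcome $M$ is non-null and has density greater than $cs^7$.
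\end{proof}

\section{A lower bound}\label{s:lower}

We use the random graphs considered in~\cite{AMR91,AMS96}. Estimating their complete minors by the method of Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE80}, rather than through the genus, gives a slightly better logarithmic factor.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
For large $t$, let
$$n=\left\lfloor \tfrac1{10}\,t^{8/7}(\log t)^{3/7}\right\rfloor\qquad\text{and}\qquad p=3\left(\frac{\log n}{n}\right)^{1/4}.$$
Then $n>t$ and $16pn^2\leq t^2\log n$. Let $G$ be the random graph on $n$ vertices in which edges appear independently with probability $p$.

Any coloring of $V(G)$ with at most $n/2$ colors has at least $n/4$ disjoint monochromatic pairs. If the coloring is acyclic, then no two of these pairs are joined by all four possible edges. This has probability at most $(1-p^4)^{n^2/40}\leq n^{-2n}$. There are at most $n^n$ colorings, so $\chi_a(G)>n/2$ with probability $1-o(1)$.

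If $G$ has a $K_t$ minor, then there are $t$ disjoint sets of vertices with an edge between every two. At least $t/2$ of these sets have size at most $2n/t$. Two fixed disjoint sets of at most this size have no edge between them with probability at least
$$(1-p)^{4n^2/t^2}\geq e^{-8pn^2/t^2}\geq n^{-1/2},$$
and these events are independent for different pairs of sets. There are at most $(t+1)^n\leq n^n$ ways to choose the $t$ sets. So $G$ has a $K_t$ minor with probability at most $n^n\exp(-t^2n^{-1/2}/10)$. This is $o(1)$, because $t^2n^{-1/2}=n^{5/4-o(1)}$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsubsection*{The logarithmic factors.}

We have not determined the correct power of $\log t$ in Theorem~\ref{t:main}. A gap of this kind is already present in Theorem~\ref{t:AMS}. In Theorem~\ref{t:general}, one factor of $\log D$ comes from giving nearby layers disjoint palettes, and the other two come from the auxiliary coloring $g$. It may be that none of them is needed.

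\begin{que}\label{q:nolog}
Is $\chi_a(G)=O(D^{8/7})$ whenever every minor of $G$ has density at most $D$, where $D\geq 2$?
\end{que}

Graphs of Euler genus $g\geq 1$ have density $O(\sqrt g)$, so a positive answer would contain the upper bound of Theorem~\ref{t:AMS}. Theorem~\ref{t:general} recovers that bound up to a factor of $(\log g)^3$.

\subsubsection*{Shallow minors.}

The only sets contracted in our proof are the stars in Claim~\ref{c:size} and the sets $X_u$ in Subsection~\ref{ss:second}. All of these induce subgraphs of radius at most three. Hence Theorem~\ref{t:general} remains true if the density bound is assumed only for minors of depth at most three, that is, minors formed by deletions and by contracting disjoint connected subgraphs of radius at most three. In this form it applies to every class of bounded expansion.

\subsubsection*{List coloring.}

Theorem~\ref{t:quadratic} is proved by a greedy coloring, and so it also holds when each vertex must take its color from its own list. Our colors are triples, and the proof of Theorem~\ref{t:color} depends on this. We do not know whether lists of size $t^{8/7+o(1)}$ always suffice to color a graph with no $K_t$ minor acyclically.

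\begin{thebibliography}{HOQ$^+$17}

\bibitem[AB78]{AB78}
M.~O. Albertson and D.~M. Berman.
An acyclic analogue to Heawood's theorem.
\emph{Glasgow Math. J.}, 19:163--166, 1978.

\bibitem[ACK$^+$04]{ACKKR04}
M.~O. Albertson, G.~G. Chappell, H.~A. Kierstead, A.~K\"undgen, and R.~Ramamurthi.
Coloring with no 2-colored $P_4$'s.
\emph{Electron. J. Combin.}, 11:R26, 2004.

\bibitem[AMR91]{AMR91}
N.~Alon, C.~McDiarmid, and B.~Reed.
Acyclic coloring of graphs.
\emph{Random Structures Algorithms}, 2:277--288, 1991.

\bibitem[AMS96]{AMS96}
N.~Alon, B.~Mohar, and D.~P. Sanders.
On acyclic colorings of graphs on surfaces.
\emph{Israel J. Math.}, 94:273--283, 1996.

\bibitem[BCE80]{BCE80}
B.~Bollob\'as, P.~A. Catlin, and P.~Erd\H{o}s.
Hadwiger's conjecture is true for almost every graph.
\emph{European J. Combin.}, 1:195--199, 1980.

\bibitem[Bor79]{Bor79}
O.~V. Borodin.
On acyclic colorings of planar graphs.
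\emph{Discrete Math.}, 25:211--236, 1979.

\bibitem[DP25]{DP25}
M.~Delcourt and L.~Postle.
Reducing linear Hadwiger's conjecture to coloring small graphs.
\emph{J. Amer. Math. Soc.}, 38:481--507, 2025.

\bibitem[EL75]{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem[Gr\"u73]{Gru73}
B.~Gr\"unbaum.
Acyclic colorings of planar graphs.
\emph{Israel J. Math.}, 14:390--408, 1973.

\bibitem[HOQ$^+$17]{HOQRS17}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European J. Combin.}, 66:129--144, 2017.

\bibitem[KO03]{KO03}
D.~K\"uhn and D.~Osthus.
Minors in graphs of large girth.
\emph{Random Structures Algorithms}, 22:213--225, 2003.

\bibitem[Kos84]{Kos84}
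A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4:307--316, 1984.

\bibitem[KS09]{KS09}
M.~Krivelevich and B.~Sudakov.
Minors in expanding graphs.
\emph{Geom. Funct. Anal.}, 19:294--331, 2009.

\bibitem[NO03]{NO03}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
Colorings and homomorphisms of minor closed classes.
In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, pages 651--664. Springer, 2003.

\bibitem[NPS23]{NPS23}
S.~Norin, L.~Postle, and Z.-X. Song.
Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor.
\emph{Adv. Math.}, 422:109020, 2023.

\bibitem[NS26]{NS26}
S.~Norin and R.~Steiner.
A proof of the linear Hadwiger conjecture.
arXiv:2610.05291, 2026.

\bibitem[Tho84]{Tho84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

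\bibitem[WY26]{WY26}
X.~Wang and D.~Yang.
Embedding dense minors via crux.
arXiv:2610.39957, 2026.

\end{thebibliography}

\end{document}
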